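\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OK}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Integral points in rank one subgroups of Mordell curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a sixth-power-free integer, and let $P$ be a non-torsion and $T$ a torsion rational point on $E_B:y^2=x^3+B$. We show that $[n]P+T$ is integral for at most two pairs $(n,T)$ with $n>1$, apart from explicit exceptions on four curves, and never for $n>5$. As an application, we prove that a quasi-minimal Mordell curve of rank 1 has at most 12 integral points, as predicted by Bennett and Ghadermarzi, and that it has at most 10 unless $B=100$.
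\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve over $\Q$ has finitely many integral points by Siegel's theorem, and Lang conjectured that on a quasi-minimal model their number is bounded in terms of the rank. For curves with integral $j$-invariant this was proved by Silverman \cite{Sil2} and made explicit by Gross and Silverman \cite{GS}, whose bound in rank 1 is about $3\cdot10^{33}$. Ingram \cite{In} and Stange \cite{St} studied the multiples of a single point, using linear forms in elliptic logarithms and a gap principle. That method leaves open the existence of one large integral multiple.

This paper concerns the Mordell curves $E_B:y^2=x^3+B$. Throughout, $B$ is a sixth-power-free integer, so that the model is quasi-minimal. Bennett and Ghadermarzi \cite[\S5.2]{BG} computed the integral points for $|B|\le10^7$. They suggested that 12 is the largest possible number in rank 1, and found it attained only at $B=100$. Ghadermarzi \cite[Theorem 1.3]{Gh} then proved that a non-torsion point has at most three integral multiples $[n]P$ with $n>1$. In rank 1 he obtained the bound 8 for trivial torsion and the bound 14 for torsion of order 2. In the first case he expected the bound 6 outside four curves. Torsion of order 3, which is the case of $E_{100}$, was not treated.

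To count all the integral points in rank 1, one has to control the translates $[n]P+T$ by torsion points. Section~\ref{small} deals with the values of $n$ composed of the primes 2 and 3.

\begin{theorem}\label{main1}
Suppose that $E_B(\Q)$ has non-trivial torsion. Let $P\in E_B(\Q)$ be a non-torsion point and $T\in E_B(\Q)_{\rm tors}$. If $n=2^i3^j\ge3$ and $[n]P+T$ is integral, then $n=3$, $B=100$ and $[n]P+T=(2660,\pm137190)$. If $B$ is a square, then $[2]P+T$ is integral for at most one $T$.
\end{theorem}

In Section~\ref{large} we rule out large primes. The proof works over the field of complex multiplication.

\begin{theorem}\label{main2}
Let $P\in E_B(\Q(\sqrt{-3}))$ be a non-torsion point and $p\ge11$ a prime. Then the coordinates of $[p]P$ are not algebraic integers.
\end{theorem}

We use no height estimates. As in \cite{In2,Gh}, an integral multiple gives a solution of a Thue equation coming from a division polynomial. We apply Skolem's method \cite{Sk} at the prime 3 to all these equations at once, which reduces the theorem to a finite calculation over $\F_3$. In Section~\ref{combine} we combine the two theorems with the results of \cite{Gh} on small multiples.

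\begin{theorem}\label{main3}
Let $P\in E_B(\Q)$ be a non-torsion point. Consider the pairs $(n,T)$ with $n>1$ and $T\in E_B(\Q)_{\rm tors}$ for which $[n]P+T$ is integral. Every such pair has $n\le5$. There are at most two pairs, unless $P$ is one of
\begin{equation}\label{exc}
\begin{gathered}
(6,\pm18)\in E_{108},\qquad(4,\pm12)\in E_{80},\\
(60,\pm450)\in E_{-13500},\qquad(84,\pm756)\in E_{-21168},
\end{gathered}
\end{equation}
in which case there are three.
\end{theorem}

Finally, in Section~\ref{rank} we obtain the sharp bound in rank 1 for each torsion subgroup.

\begin{theorem}\label{main4}
The number of integral points in a rank 1 subgroup of $E_B(\Q)$ is at most
\begin{itemize}
\item[(a)] $10$ if $B$ is a square, except that it can be $12$ for $B=100$;
\item[(b)] $9$ if $B$ is a cube;
\item[(c)] $6$ otherwise, except that it can be $8$ for $B=80,108,-13500,-21168$.
\end{itemize}
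All these bounds are attained, and $10$ and $6$ are attained for infinitely many $B$. In particular, if $E_B$ has rank 1, then it has at most $12$ integral points, with equality only for $B=100$.
\end{theorem}

\section{Preliminaries}

The curves $E_1$ and $E_{-432}$ have rank 0. For all other $B$, the rational torsion subgroup has order 3 if $B$ is a square, 2 if $B$ is a cube, and 1 otherwise. We quote two results, both of which rest on the explicit solution of Thue equations.

\begin{lemma}[{\cite[Theorem 1.1 and Lemmas 3.5, 3.10, 3.13, 6.4]{Gh}}]\label{known}
Let $P\in E_B(\Q)$ be a non-torsion point.
\begin{itemize}
\item[(a)] If $n>5$ has a prime factor below $11$, then $[n]P$ is not integral. The point $[5]P$ is integral only for $P=(6,\pm18)\in E_{108}$.
\item[(b)] At most two of $[2]P,\dots,[5]P$ are integral, except for the points \eqref{exc}, for which three are. There are infinitely many pairs $(B,P)$ for which two are.
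\item[(c)] If $E_B(\Q)$ has non-trivial torsion, then $[3]P$ and $[4]P$ are not integral. If $T\in E_B(\Q)$ has order $2$, then $[4]P+T$ is not integral.
\end{itemize}
\end{lemma}

\begin{lemma}[Thomas \cite{Th}]\label{thomas}
The equation $X^3-3X^2Y-6XY^2-Y^3=\pm1$ has no integer solution with $XY(X+Y)\ne0$. The only such solutions of $X^3-3XY^2-Y^3=\pm1$ are $\pm(2,1)$, $\pm(-3,2)$ and $\pm(1,-3)$.
\end{lemma}

Let $\rho$ be a primitive cube root of unity, $\lambda=1+2\rho=\sqrt{-3}$, $K=\Q(\lambda)$ and $\OK=\Z[\rho]$. The substitution $x=B^{1/3}(\lambda X-1)$, $y=B^{1/2}\lambda^{3/2}Y$ identifies $E_B$ over $\overline K$ with
\[
\E:\ Y^2=X^3+\lambda X^2-X .
\]
This curve has complex multiplication by $\OK$ and good reduction outside 2. The quotient map $\E\to\E/\mu_6$ is given by either of the functions
\[
\tau=Y^2=\frac{y^2}{\lambda^3B},\qquad t=\frac{x^3}{B}=\lambda^3\tau-1 .
\]
The values $\tau=0,\lambda^{-3},\lambda^{-1},\lambda$, that is $t=-1,0,-4,8$, belong to points killed by 6. The usual formula for the 3-isogeny gives
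\begin{equation}\label{lam}
\tau\circ[\lambda]=\tau(\tau-\lambda)^2/(1-\lambda^3\tau)^2 .
\end{equation}

We write the reduction of $\E$ modulo $\lambda$ as $C:y^2=x^3-x$, so that $\tau=y^2$ on $C$. We have $[\rho](x,y)=(x+1,y)$, and the Frobenius map of $C/\F_3$ is $\pm[\lambda]$. In particular $[-3](x,y)=(x^9,y^9)$. The automorphism $\iota(x,y)=(-x,\sqrt{-1}\,y)$ satisfies $\iota\alpha=\bar\alpha\iota$ for $\alpha\in\OK$. The differential $dy=dx/y$ is invariant. In terms of the parameter $z=x/y$ at $O$,
\[
x=z^{-2}+z^2+O(z^6),\qquad y=z^{-3}+z+O(z^5).
\]
For the three points of $C$ on a line of slope $m$, the abscissas add up to $m^2$ and the ordinates to $m^3$. Hence the sum of $(x,y)$ and the point with parameter $z$ is
\begin{equation}\label{add}
\bigl(x+yz-z^2-xyz^3+O(z^4),\ \ y+z+O(z^3)\bigr).
\end{equation}

For $\alpha\in\OK$ with $\alpha\equiv1\pmod\lambda$, let $\Y_\alpha$ be the set of ordinates of the non-zero points of $C[\alpha]$, and put
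\[
L_\alpha=\sum_{\eta\in\Y_\alpha}\frac1{y-\eta},\qquad
X_\alpha=-\frac{dL_\alpha}{dy}=\sum_{\eta\in\Y_\alpha}\frac1{(y-\eta)^2}.
\]
Both functions lie in $\F_3(y)$.

\begin{lemma}\label{isog}
On $C$ we have $y\circ\alpha=y+L_\alpha^3$ and $\tau\circ\alpha=\tau+X_\alpha^3-X_\alpha$. If $\alpha\equiv1\pmod3$, then also $x\circ\alpha=x+X_\alpha$.
\end{lemma}

\begin{proof}
After multiplying by a power of $\rho$, we may assume $\alpha\equiv1\pmod 3$. Then $z\circ\alpha=z+O(z^9)$, so $x\circ\alpha-x$ and $y\circ\alpha-y$ vanish at $O$. They are invariant under $\rho$, and hence are rational functions of $y$. Their poles are the points $\eta\in\Y_\alpha$, with principal parts $(y-\eta)^{-2}$ and $(y-\eta)^{-3}$ by \eqref{add}. Finally, $\tau=x^3-x$.
\end{proof}

For example, $L_{-2}=1/y$, and therefore
\begin{equation}\label{dup}
\tau\circ[2]-\tau=y^{-6}-y^{-2},\qquad\tau^2\circ[2]-\tau^2=1+y^{-8}+y^{-12}.
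\end{equation}

The next lemma says that $\tau$ is its own Fourier transform, up to Frobenius. It is analogous to the classical self-duality of Eisenstein series of weight one. Let $\nu\equiv1\pmod3$ divide a rational prime $p\ge5$ in $\OK$. Let $e$ be the Weil pairing on $C[\nu]\times C[\bar\nu]$ \cite[Exercise 3.15]{Sil}. It satisfies $e(\alpha T,S)=e(T,\bar\alpha S)$.

\begin{lemma}\label{fourier}
For $S\in C[\bar\nu]\setminus\{O\}$ we have $\sum_{T\in C[\nu]\setminus\{O\}}\tau(T)\,e(T,S)=\tau(S)^{1/9}$.
\end{lemma}

\begin{proof}
Write $S=(x_S,y_S)$. Let $g=z^{-1}(1+g_1z+g_2z^2+\cdots)$ be the function with divisor $\nu^*((S)-(O))$. Translation by $T$ multiplies $g$ by $e(T,S)$. The residue theorem for $xg\,dy$ therefore gives $\sum_Tx(T)e(T,S)=-g_2$.

Let $h$ have divisor $p(S)-p(O)$, and put $\omega=p^{-1}dh/h$. Then $dg/g=\nu^*\omega$. Comparing residues, we find that for some constant $c$,
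\[
\omega=\Bigl(c-\frac{y+y_S}{x-x_S}\Bigr)dy=\bigl(-z^{-1}+c-x_Sz-y_Sz^2+O(z^3)\bigr)dz .
\]
A logarithmic differential $\sum c_kz^{k-1}dz$ in characteristic 3 has $c_{3k}=c_k^3$. So $c^3=-y_S$, and $c^2=x_S-x_S^{1/3}$. Since $z\circ\nu=z+O(z^9)$, we obtain $g_1=c$ and $2g_2-g_1^2=-x_S$, whence $g_2=x_S^{1/3}$.

Thus $\sum_Tx(T)e(T,S)=-x_S^{1/3}$. Cubing this identity at the point $S/3\in C[\bar\nu]$ gives $\sum_Tx(T)^3e(T,S)=-x_S^{1/9}$. The lemma follows by subtraction.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{small}

If $B$ is a cube, then $[3m]P+T=[3]([m]P+T)$, and the theorem follows from Lemma~\ref{known}(c). So let $B=B_0^2$ with $B_0>1$ cube-free. We use the classical description of points by triples of integers; compare \cite{Se}.

The \emph{triple} of a non-torsion rational point $Q=(x,y)$ is the primitive integer vector $(u,v,w)$ proportional to $(B_0+y,\,B_0-y,\,-2B_0)$, taken up to sign. Its entries have sum zero and are pairwise coprime. They are non-zero and distinct, since $y=0,\pm B_0,\pm3B_0$ occur only at torsion points. The product $uvw$ is $2B_0$ times a rational cube. Negation exchanges $u$ and $v$, and adding $(0,B_0)$ replaces $(u,v,w)$ by $(v,w,u)$. As $B_0+y=-2B_0u/w$,
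\begin{equation}\label{crit}
Q\text{ is integral if and only if }w\mid2B_0 .
\end{equation}
Note that neither 16 nor the cube of an odd prime divides $2B_0$.

\subsection{$n=2$}
From $y([2]Q)=(y^4+18B_0^2y^2-27B_0^4)/(8y^3)$, the triple of $[2]Q$ is
\begin{equation}\label{double}
d^{-3}\bigl(v(w-u)^3,\ u(v-w)^3,\ w(u-v)^3\bigr),\qquad d=\gcd(3,u-v).
\end{equation}
Indeed, a prime dividing all three products cannot divide $uvw$, and $d$ is the greatest common divisor of the three differences.

\begin{lemma}\label{two}
If $[2]Q$ is integral, then $|u-v|=d$. At most one of $|u-v|$, $|v-w|$, $|w-u|$ equals $d$.
\end{lemma}

\begin{proof}
Put $\delta=(u-v)/d$. By \eqref{crit}, $w\delta^3\mid2B_0$. If $\delta$ were even, then $w$ would be even and 16 would divide $2B_0$. So $\delta$ is odd, and $\delta=\pm1$. If, say, $u-v=\pm(v-w)$, then $v=0$ or $u=w$, which is impossible.
\end{proof}

Since $[2]P+T=[2](P-T)$, this proves the last assertion of the theorem.

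\subsection{$n=4m$}
Here $[n]P+T=[4]([m]P+T)$, which is not integral by Lemma~\ref{known}(c).

\subsection{$n=3m$}
Put $f(u,v)=u^3+6u^2v+3uv^2-v^3$ and $N=u^2+uv+v^2$. By the triplication formula, the triple of $[3]Q$ is proportional to
\begin{equation}\label{triple}
\bigl(f(u,v)^3,\ f(v,u)^3,\ 27uvwN^3\bigr).
\end{equation}

\begin{lemma}\label{three}
If $[3]Q+T$ is integral for a rational torsion point $T$, then $B=100$, the triple of $Q$ is a permutation of $(1,4,-5)$, and $[3]Q+T=(2660,\pm137190)$.
\end{lemma}

\begin{proof}
The integers $f(u,v)$, $f(v,u)$ and $N$ are odd. The first two are prime to $uvw$ and have sum $-9uvw$, so their greatest common divisor $g$ divides 9. If $3\nmid u-v$, then $g=1$, because $f(u,v)\equiv(u-v)^3\pmod3$. Otherwise we can write $(u,v)=(X-Y,X+2Y)$ with $X,Y\in\Z$. Then $f(u,v)=9(X^3-3XY^2-Y^3)$ and $g=9$.

By \eqref{crit}, some entry of \eqref{triple}, divided by $g^3$, divides $2B_0$. For the third entry this forces $g=9$ and $N=3$, so that two of $u,v,w$ coincide, which is impossible. Replacing $Q$ by $-Q$ if necessary, we therefore have $f(u,v)=\pm g$. The case $g=1$ is excluded by the first equation of Lemma~\ref{thomas}, with $(X,Y)=(v,u)$. For $g=9$ the second equation gives $\pm(u,v)=(1,4)$, $(-5,1)$ or $(4,-5)$. Hence $uvw=\pm20$ and $B_0=10$. The triple of $[3]Q$ is then a permutation of $(1,6859,-6860)$, and its only integral translate has $y=\pm137190$.
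\end{proof}

Apply the lemma to $Q=[m]P$. By \eqref{double} and Lemma~\ref{two}, the triple of a point divisible by 2 has an entry that is not cube-free. By \eqref{triple}, the triple of a point divisible by 3 contains two cubes. Neither is true of $(1,4,-5)$, so $m=1$. This proves Theorem~\ref{main1}.

\section{Proof of Theorem \ref{main2}}\label{large}

Throughout this section $p\ge11$ is prime and $P\in E_B(K)$ is a non-torsion point with $[p]P$ integral. We regard $P$ as a point of $\E$. Since $B\in\Z$, the valuation $\ord_\lambda\tau(P)$ is odd.

\subsection{Units and their 3-adic logarithms}
Let $\nu\equiv1\pmod 3$ be a non-unit divisor of $p$ in $\OK$, and let $T$ generate the $\OK$-module $\E[\nu]$. By the theory of complex multiplication \cite[Chapter II]{Sil3}, $M=K(\tau(T))$ is the ray class field of $K$ modulo $\nu$. Its Galois group is $G=(\OK/\nu)^*/\mu_6$, acting by $\sigma_\alpha\tau(T)=\tau(\alpha T)$. Let $\mathcal U$ be the group of $u\in M^*$ such that $\sigma_\alpha(u)/u$ is a unit for every $\alpha\in G$.

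\begin{lemma}\label{unit}
Let $S$ be either $P$ or a non-zero point with $[6]S=O$ and $\tau(S)\in K$. Then $\tau(S)-\tau(T)\in\mathcal U$.
\end{lemma}

\begin{proof}
Fix a finite place $w$ of $\overline K$. If $w\nmid2$, we reduce on the model $\E$ and put $h=\tau$. If $w\mid2$, we reduce on the model $y^2+y=x^3$ and put $h=t/4$, which is the function $x^3$ there. In both cases $h$ induces the quotient by $\mu_6$ on the special fibre.

We claim that the reduction $\tilde S$ does not have order $p$. Only $S=P$ needs a proof. If $w\nmid6B$, the claim follows from the integrality of $[p]P$. If $w\mid B$ and $w\nmid6$, then $x^3/B$ and $y^2/B$ are not both units at $P$, because $B$ is sixth-power-free. So $t(P)$ reduces to $0$, $-1$ or $\infty$, and $[6]\tilde P=O$. If $w\mid6$, then $h(\tilde P)$ is rational over the residue field of $K$, whose Frobenius acts as $\pm\lambda$ or $-2$. So $\tilde P$ is killed by $\lambda-\zeta$ or $2-\zeta$ for some $\zeta\in\mu_6$. These elements have norm at most 9, which proves the claim.

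If $\tilde T\ne O$, it follows that $\ord_w(h(S)-h(\alpha T))=\min(0,\ord_wh(S))$, independently of $\alpha$. If $\tilde T=O$, then $\nu$ is prime and $w\mid\nu$. Since $K$ has class number one, $M/K$ is then totally ramified at $\nu$, so conjugate elements again have the same valuation.
\end{proof}

As $M/K$ is unramified at $\lambda$, we can embed $M$ in $k(\lambda)$ for some finite unramified extension $k$ of $\Q_3$. Let $\log$ be the 3-adic logarithm with $\log3=0$. Let $V$ be the $\Q_3$-space of functions $G\to k(\lambda)$ spanned by the constants and the functions $\alpha\mapsto\log\sigma_\alpha(u)$ with $u\in\mathcal U$. Let $\overline V$ be the set of reductions modulo $\lambda$ of the members of $V$ with integral values. Both spaces are stable under $G$. We regard an expression in $\tau$ as a function on $G$ by evaluating it at $\alpha T$. The values of $\tau$ are $\lambda$-adic units, and we identify $\E[\nu]$ with $C[\nu]$. By Lemma~\ref{unit}, $V$ contains
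\begin{equation}\label{odd}
\tfrac13\log(1-\lambda^3\tau)=\lambda\tau+O(\lambda^4).
\end{equation}

\begin{lemma}\label{skolem}
Let $F\in\overline V$ and $T'\in C[\nu]\setminus\{O\}$. Then the sums
\[
{\rm(a)}\quad\sum_{\alpha\in G}F(\alpha)\,\tau(\alpha^{-1}\beta T'),\qquad\qquad
{\rm(b)}\quad\sum_{\alpha\in G}F(\alpha)\,\tau(\alpha\beta T),
\]
taken in $\overline\F_3$, do not depend on $\beta\in G$.
\end{lemma}

\begin{proof}
Write each $v\in V$ as $v_0+\lambda v_1$, where $v_0$ and $v_1$ take values in $k$. Let $*$ denote convolution on $G$. For $u\in\mathcal U$, the element $u^{|G|}/N_{M/K}(u)$ is a unit. Since $K$ has one infinite place, Minkowski's unit theorem shows that $\OK_M^*\otimes\Q$ is a cyclic $\Q[G]$-module. So there is $v^\circ\in V$ such that every $v\in V$ is, up to a constant, $A*v^\circ$ with $A:G\to\Q_3$. Convolution is commutative, and therefore
\[
v_0*v_1'-v_1*v_0'\quad\text{is constant for all }v,v'\in V .
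\]
Take for $v$ a lift of $F$, and for $v'$ the function \eqref{odd} evaluated at $\alpha T'$. The latter lies in $V$ by Lemma~\ref{unit}, applied to the annihilator of $T'$. Modulo 3 we have $v_0=F$, $v_0'=0$ and $v_1'=\tau(\alpha T')$. This proves (a).

Put $H(T')=\sum_\alpha F(\alpha)\tau(\alpha^{-1}T')$ and $H(O)=0$. By (a), $H$ is invariant under $(\OK/\nu)^*$. Its Fourier transform is therefore invariant under $(\OK/\bar\nu)^*$. By Lemma~\ref{fourier}, the transform takes the value $\sum_\alpha F(\alpha)\tau(\bar\alpha S)^{1/9}$ at $S\ne O$. For $S=3\bar\beta\iota T$ this is minus the sum (b).
\end{proof}

\begin{lemma}\label{direction}
There is a non-zero $(a,b,c)\in\F_3^3$, depending only on $P$, such that $\overline V$ contains
\[
F=a(\tau^{-6}-\tau^{-2})+b(\tau^{-4}+\tau^{-2})+c(\tau^{-3}-\tau^{-1}).
\]
\end{lemma}

\begin{proof}
Take $(\xi,\theta)=(1/\tau(P),\tau)$ or $(\tau(P),1/\tau)$, whichever makes $\ord_\lambda\xi$ positive. Put $\Lambda_\xi=\log(1-\xi\theta)$. By Lemma~\ref{unit}, $\Lambda_\xi$ and $\Lambda_\lambda$ lie in $V$. As $P$ is not torsion, $\xi\ne\lambda$. We first show that $V$ contains a function of one of the forms
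\begin{align}
&c_1\theta+c_2\theta^2+O(\lambda),\qquad(c_1,c_2)\not\equiv(0,0)\pmod3,\label{form1}\\
&\lambda\theta+\lambda^2(c_1\theta+c_2\theta^2)+O(\lambda^3),\label{form2}
\end{align}
with $c_1,c_2\in\Z_3$, and that the first form can be reached when $\theta=\tau$.

Suppose $\xi\equiv-\lambda\pmod{\lambda^2}$. Then $(\Lambda_\xi+\Lambda_\lambda)/3$ has the form \eqref{form1} with $c_2=1$.

Suppose $\xi\equiv\lambda\pmod{\lambda^2}$, and put $\delta=\xi-\lambda$. Then
\[
\Lambda_\xi-\Lambda_\lambda=\log\Bigl(1-\frac{\delta\theta}{1-\lambda\theta}\Bigr)=-\delta\bigl(\theta+\lambda\theta^2+O(\lambda^2)\bigr).
\]
A $\Q_3$-multiple of this has the form \eqref{form1} if $\ord_\lambda\delta$ is even, and the form \eqref{form2} with $c_2=1$ if $\ord_\lambda\delta$ is odd. In the latter case, when $\theta=\tau$, we subtract \eqref{odd} and divide by $-3$.

Suppose $\ord_\lambda\xi\ge3$. If $\theta=1/\tau$, a $\Q_3$-multiple of $\Lambda_\xi$ has the form \eqref{form2}. If $\theta=\tau$, write $\xi=\lambda^3\xi'$ and $\xi'=\xi_0+\lambda\xi_1$ with $\xi_0,\xi_1\in\Z_3$. Then $V$ contains
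\[
\xi_0\Lambda_{\lambda^3}-\Lambda_\xi=\sum_{m\ge1}(\xi'^m-\xi_0)\lambda^{3m}\tau^m/m .
\]
The first two coefficients are not both zero, since $\xi'\ne0,1$. Each $\xi'^m-\xi_0$ lies in the ideal $(\xi'-\xi_0,\xi'^2-\xi_0)$, and $\ord_\lambda(\lambda^{3m}/m)\ge7$ for $m\ge3$. So the least valuation of a coefficient is attained only among the first two. It equals $4+\ord_\lambda\xi_1$ or $6+\ord_\lambda(\xi_0^2-\xi_0)$, and is therefore even. Division by a power of 3 gives \eqref{form1}.

From \eqref{form1} we obtain $F$ by applying $\sigma_\lambda-1$ if $\theta=1/\tau$, and by applying $\sigma_2-1$ and using \eqref{dup} if $\theta=\tau$. There remains \eqref{form2} with $\theta=1/\tau$. By \eqref{lam}, $\sigma_\lambda\theta=\theta^3-\lambda\theta^4+O(\lambda^2)$. Hence
\[
\Lambda_\lambda=\lambda(\theta^3-\theta)+\lambda^2\theta^2+O(\lambda^3)=\lambda(\sigma_\lambda-1)\theta+\lambda^2(\theta^4+\theta^2)+O(\lambda^3).
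\]
Apply $\sigma_\lambda-1$ to \eqref{form2}, subtract $\Lambda_\lambda$ and divide by $-3$. This gives $F$ with $b=-1$.
\end{proof}

From now on we work on $C$ and view $F$ as an element of $\F_3(y)$. Choose $n=\pm p$ with $n\equiv1\pmod3$. Apply Lemma~\ref{skolem}(b) to $F^{3^j}=\sigma_\lambda^jF$, and add the results over all $\nu$. We get
\begin{equation}\label{star}
\sum_{\eta\in\Y_n}F(\eta)^{3^j}\,(\tau\circ\beta-\tau)(\eta)=0\qquad\text{for all $j\ge0$ and all $\beta\in\OK$ prime to $n$.}
\end{equation}
We shall reach a contradiction by showing that $a=b=c=0$.

\subsection{Comparison with small values of $n$}
Put $Z=y^4$. For any odd integer $n_0\equiv1\pmod3$, the set $\Y_{n_0}$ is stable under multiplication by $\sqrt{-1}$. So, with $s_m=s_m(n_0)=\sum_{\eta\in\Y_{n_0}}\eta^{-4m}$, we have at $y=0$
\begin{equation}\label{series}
X_{n_0}=\sum_{m\ge1}(m-1)s_my^{4m-2},\qquad R:=y\circ[n_0]=y\Bigl(1-\sum_{m\ge1}s_mZ^{3m-1}\Bigr).
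\end{equation}
We use $n_0=1,-5,7,13$, for which the $s_m$ are listed in the Appendix. One of $1,-5,7$ is congruent to $n$ modulo 9.

\begin{lemma}\label{compare}
Let $n-n_0=(-3)^\kappa m$, with $\kappa\ge2$ and $m\equiv\varepsilon=\pm1\pmod3$. Put $q=9^{\kappa-1}$ and $W=R(R^2+R^6+R^{18}+\cdots)$. Then $y\circ[n]=R+O(y^{9q})$, and
\[
X_n-X_{n_0}=\varepsilon Ry^{9q}-y^{18q}+\varepsilon Wy^{27q}+O(y^{36q}).
\]
\end{lemma}

\begin{proof}
At the point $(0,0)$, which has order 2, $y$ is a local parameter and $x=-(y^2+y^6+y^{18}+\cdots)$. This point is fixed by $[n_0]$ and by $\iota$, and it is killed by the even integer $m$. By \eqref{add} and the symmetry $\iota$, we have $z\circ[m]=\varepsilon y+O(y^5)$. Hence $z\circ[n-n_0]=\varepsilon y^{9q}+O(y^{45q})$. Now apply \eqref{add} to $[n]=[n_0]+[n-n_0]$, and use Lemma~\ref{isog}.
\end{proof}

\begin{lemma}
We have $c=0$.
\end{lemma}

\begin{proof}
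Suppose $c\ne0$, and take $\beta=2$ in \eqref{star}. The terms with $a$ and $b$ cancel under $\eta\mapsto\sqrt{-1}\,\eta$. What remains is $\sum_\eta(\eta^{-6}-\eta^{-2})^{3^j+1}=0$. Put $u_j=s_{(3^j+1)/2}(n)$. The relation gives $u_1=u_0$ for $j=0$, and $u_{j+1}-2u_j+u_{j-1}=0$ for $j\ge1$. So $u_j$ is constant.

Choose $n_0\in\{1,-5,7\}$ congruent to $n$ modulo 9. By Lemma~\ref{compare}, $s_1$ and $s_2$ are the same for $n$ and $n_0$. For $n_0=-5$ and $n_0=7$ we have $s_1\ne s_2$, a contradiction. For $n_0=1$ we have $u_0=0$. But the coefficient of $y^{18q}$ in $X_n$ is then $-1$, so $u_{2\kappa}\ne0$, again a contradiction.
\end{proof}

To treat $a$ and $b$ we use $\gamma=\rho\pm(-3)^h$ and its conjugate. Put $Y=\pm y^{9^h}$ and $A=x^{9^h}-x=\tau+\tau^3+\dots+\tau^{3^{2h-1}}$. The chord formula and Lemma~\ref{isog} give $L_\gamma=Y^{1/3}-(Y-y)/(A-1)$. The same formula holds for $\bar\gamma$ with $A+1$ in place of $A-1$. Since $A^3-A=Y^2-y^2$, we obtain
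\[
L_\gamma-L_{\bar\gamma}=\frac{A}{y+Y}=y\,r,\qquad r=\sum_{i\ge0}r_iZ^i .
\]
Here $r_0=1$, and $r_{3i+1}=r_i$ because $yr\,dy$ is logarithmic. We need five of these functions, which we label by the norm of $\gamma$:
\begin{gather*}
r^{(7)}=\frac1{1-Z},\qquad r^{(13)}=\frac{1+Z}{1+Z^2},\qquad r^{(73)}=\frac{1+Z+Z^4+Z^{13}}{1+Z^{20}},\\
r^{(91)}=\frac{1+Z+Z^4+Z^{13}}{1-Z^{20}},\qquad r^{(757)}=\frac{1+Z+Z^4+Z^{13}+Z^{40}+Z^{121}}{1+Z^{182}}.
\end{gather*}
As functions of $Z$, they have their poles in $\F_{3^\ell}$, where $\ell=1,2,4,4,6$ respectively. For each of them define
\[
\Theta_n(j)=\Res_{y=0}\ F^{3^j}\,y\,r\,X_n\,dy\qquad(j\ge1),
\]
and define $\Theta_{n_0}(j)$ in the same way.

\begin{lemma}\label{period}\leavevmode
\begin{itemize}
\item[(a)] If $\gamma$ is prime to $n$, then $\Theta_n$ has period $\ell$.
\item[(b)] $\Theta_1$ and $\Theta_{-5}$ have period $\ell$, and $\Theta_{13}$ has period ${\rm lcm}(6,\ell)$.
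\item[(c)] Let $r=r^{(7)}$. Then $\Theta_7$ is constant, and $\Theta_{13}(5)=\Theta_{13}(1)$ if $a=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply the residue theorem. There is no residue at infinity. A pole $\eta\ne0$ has order at most 3, so its residue is $F(\eta)^{3^j}$ times a number independent of $j$. Since $F$ is a function of $Z$, the poles of $r$ contribute a sequence of period $\ell$. The points of $\Y_{13}$ satisfy $\eta^{729}=-\eta$, as $-27\equiv-1\pmod{13}$. This proves (b) for $\Theta_{13}$.

In (a), the points of $\Y_n$ contribute $-\sum_\eta F(\eta)^{3^j}(X_\gamma-X_{\bar\gamma})(\eta)$. By \eqref{star} and Lemma~\ref{isog},
\[
\sum_{\Y_n}F^{3^j}X_\gamma=\sum_{\Y_n}F^{3^j}X_\gamma^3=\Bigl(\sum_{\Y_n}F^{3^{j-1}}X_\gamma\Bigr)^3=\sum_{\Y_n}F^{3^{j-1}}X_\gamma ,
\]
since these sums lie in $\F_3$. The same holds for $\bar\gamma$, so the contribution does not depend on $j$. This proves (a).

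We have $\Theta_1=0$. The group $(\OK/5)^*/\mu_6$ is generated by $\lambda$, so on $C[5]$ every $\tau\circ\beta$ with $5\nmid\beta$ is an odd power of $\tau$. By the symmetry $\eta\mapsto\sqrt{-1}\,\eta$, relation \eqref{star} thus holds with $-5$ in place of $n$, and the proof of (a) applies to $\Theta_{-5}$. Part (c) is checked in the Appendix.
\end{proof}

In the notation of Lemma~\ref{compare}, put $\Delta_j=\Theta_n(j)-\Theta_{n_0}(j)$. By \eqref{series}, the coefficient of $Z^{3i}$ in $rR/y$ is
\begin{equation}\label{di}
d_i=r_{3i}-\sum_{m=1}^is_m(n_0)\,r_{i-m}.
\end{equation}
Define $D_1(\kappa)=d_{(q-1)/4}$ and $D_2(\kappa)=d_{(q-1)/4}+d_{(5q-1)/4}$. By Lemma~\ref{compare},
\begin{equation}\label{res}
\Res_{y=0}Z^{-m}yr(X_n-X_{n_0})\,dy=
\begin{cases}
0&\text{if }m\le2q,\\
\varepsilon d_{(q-1)/4}&\text{if }m=3q,\\
\varepsilon d_{(5q-1)/4}-1&\text{if }m=6q.
\end{cases}
\end{equation}
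In the last line we used $r_{(3q-1)/2}=r_0$. It follows that $\Delta_j=0$ for $1\le j<2\kappa-2$, and that
\begin{equation}\label{jump}
\Delta_{2\kappa-2}=a\varepsilon D_1(\kappa),\qquad\qquad\Delta_{2\kappa-1}=b\,(\varepsilon D_2(\kappa)-1)\quad\text{if }a=0 .
\end{equation}
The values that we need are given in Table~\ref{tab}, which is verified in the Appendix.

\begin{table}[ht]
\caption{Values of $D_1$ and $D_2$ for $\kappa\ge2$. Entries marked $\cdot$ are not needed.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}\hline
$n_0$&$\kappa$&$r$&$D_1(\kappa)$&$D_2(\kappa)$\\\hline
$1$&all&$r^{(7)}$&$1$&$\cdot$\\
&&$r^{(13)}$&$\cdot$&$0$\\\hline
$7$&all&$r^{(7)}$&$2$&$0$\\\hline
$-5$&$0,1,2,3\bmod4$&$r^{(7)}$&$2,1,0,1$&$2,1,2,0$\\
&&$r^{(13)}$&$1,1,1,0$&$0,2,2,2$\\
&&$r^{(73)}$&$\cdot$&$2,0,1,0$\\\hline
$13$&$0,1,2,3,4,5\bmod6$&$r^{(7)}$&$\cdot$&$2,1,1,0,1,1$\\
&&$r^{(13)}$&$\cdot$&$1,\,\cdot\,,1,2,\,\cdot\,,2$\\
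&&$r^{(91)}$&$\cdot$&$\cdot\,,\,\cdot\,,2,\,\cdot\,,\,\cdot\,,\,\cdot$\\
&&$r^{(757)}$&$\cdot$&$\cdot\,,0,\,\cdot\,,\,\cdot\,,0,\,\cdot$\\\hline
\end{tabular}
\end{table}

\subsection{Completion of the proof}
In each case below, Lemma~\ref{period} shows that the term of \eqref{jump} in question equals an earlier $\Delta_j$, and so vanishes. Thus $D_1\ne0$ forces $a=0$. Once $a=0$, we get $b=0$ if $D_2=0$ for one function $r$, or if $D_2$ takes different values for two of them. The primes 73 and 757 are congruent to 1 modulo 9, and $p=13$ is dealt with in Case 4. So every $\gamma$ that we use is prime to $n$.

\smallskip
\emph{Case 1: $n\equiv1\pmod9$.} Take $n_0=1$. Then $r^{(7)}$ gives $a=0$, and $r^{(13)}$ gives $b=0$, as $2\kappa-1\ge3$.

\smallskip
\emph{Case 2: $n\equiv7\pmod9$.} Take $n_0=7$. Then $r^{(7)}$ gives $a=b=0$.

\smallskip
\emph{Case 3: $n\equiv-5\pmod{27}$.} Take $n_0=-5$, so that $\kappa\ge3$. One of $r^{(7)}$ and $r^{(13)}$ gives $a=0$. Since $2\kappa-1\ge5$, we may now also use $r^{(73)}$. We get $b=0$ from $r^{(73)}$ if $\kappa$ is odd, from $r^{(13)}$ if $4\mid\kappa$, and from the pair $r^{(7)},r^{(73)}$ otherwise.

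\smallskip
\emph{Case 4: $n\equiv4$ or $13\pmod{27}$.} First take $n_0=-5$. Then $\kappa=2$, and $\varepsilon=1$ or $-1$ respectively. For $m=81$ the residue in \eqref{res} is $\varepsilon(d_{20}+d')-1$, where $d'$ is the coefficient of $y^{79}$ in $rW$. From $R=y(1-Z^2-Z^8-Z^{11}+Z^{14}+O(Z^{20}))$ we find
\[
W=y^3\bigl(1+Z-Z^3+Z^4+Z^6+Z^7+Z^9+Z^{12}-Z^{13}+O(Z^{20})\bigr).
\]
So $(d_2,d_{11},d_{20},d')$ is $(0,2,1,2)$ for $r^{(7)}$ and $(1,1,0,0)$ for $r^{(13)}$. The equation $\Delta_3=\Delta_1=0$ becomes
\[
a+b(1+\varepsilon)=0\quad\text{for }r^{(7)},\qquad(a+b)(1+\varepsilon)=0\quad\text{for }r^{(13)}.
\]
If $\varepsilon=1$, these give $a=b=0$. If $\varepsilon=-1$, the first equation alone gives $a=0$. We are left with $n\equiv13\pmod{27}$ and $F=b(Z^{-2}+Z^{-1})$.

Suppose $n=13$. Let $\nu$ be an associate of $\rho-3$. The non-zero points of $C[\nu]$ satisfy $Z^2=-1$, so $G=\{1,\lambda\}$ and $F=b(Z^{-1}-1)$ on them. Lemma~\ref{skolem}(a) says that $(F^3-F)(\tau^3-\tau)=0$ at $T$. As $Z\notin\F_3$, this gives $b=0$.

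Suppose $n\ne13$. Now take $n_0=13$, so that $\kappa\ge3$. If $\kappa=3$, then $r^{(7)}$ gives $b=0$, by Lemma~\ref{period}(c). If $\kappa\ge4$, then $2\kappa-1\ge7$, so we may use $r^{(7)}$, $r^{(13)}$ and $r^{(757)}$. They give $b=0$ unless $\kappa\equiv2\pmod6$. In that case $2\kappa-1\ge15$, so we may also use $r^{(91)}$, and the pair $r^{(7)},r^{(91)}$ gives $b=0$.

\smallskip
In every case $a=b=c=0$, contrary to Lemma~\ref{direction}. This proves Theorem~\ref{main2}.

\section{Proof of Theorem \ref{main3}}\label{combine}

Suppose first that the torsion subgroup is trivial, and let $[n]P$ be integral. By Theorem~\ref{main2}, applied to the points $[n/p]P$, all the prime factors $p$ of $n$ are below 11. The result follows from Lemma~\ref{known}(a) and (b).

Now suppose that the torsion subgroup has order 2 or 3, and let $[n]P+T$ be integral. If a prime $p\ge5$ divides $n$, then $[n]P+T=[p]Q$ for a non-torsion rational point $Q$. Theorem~\ref{main2} and Lemma~\ref{known}(a) then give $B=108$, which is neither a square nor a cube. So $n=2^i3^j$, and Theorem~\ref{main1} applies. If $B$ is a cube, only the two pairs with $n=2$ are possible. If $B$ is a square, there is at most one pair with $n=2$, and there is at most one further pair, which has $n=3$ and occurs only for $B=100$. This proves Theorem~\ref{main3}.

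\section{Integral points on Mordell curves of rank 1}\label{rank}

We prove Theorem~\ref{main4}. A subgroup of rank 1 lies in $\Z P\oplus E_B(\Q)_{\rm tors}$ for some $P$. Let $m$ be the order of the torsion subgroup, and let $N$ be the number of pairs in Theorem~\ref{main3}. We count the non-zero torsion points, the points $\pm(P+T)$, and the integral points $\pm([n]P+T)$ with $n>1$. This gives at most $(m-1)+2m+2N$ integral points. The upper bounds now follow from the bounds on $N$ in Section~\ref{combine}. It remains to show that they are attained.

\subsection{Trivial torsion}
If a multiple of $P$ is integral, then so is $P$. Hence Lemma~\ref{known}(b) gives the four curves with 8 points, and infinitely many with 6.

\subsection{Torsion of order 2}
On $E_{-343}$ take $P=(14,49)$ and $T=(7,0)$. The points $P+T$, $[2]P$ and $[2]P+T$ have abscissas 28, 8 and 154. This gives 9 integral points.

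\subsection{Torsion of order 3}
Let $k\ge2$ be such that $k$, $k+1$ and $2k+1$ are cube-free. There are infinitely many such $k$, because $3\sum_pp^{-3}<1$. Put $2B_0=k(k+1)(2k+1)$ and $B=B_0^2$. There is a point $P$ on $E_B$ with abscissa $-k(k+1)$ and triple $(k,k+1,-2k-1)$. By \eqref{crit} and \eqref{double}, the three points $P+T$ and the point $[2]P$ are integral. This gives 10 integral points.

Finally, on $E_{100}$, which has rank 1 \cite{BG}, the subgroup generated by $(5,15)$ and $(0,10)$ contains the twelve points
\[
(0,\pm10),\ (-4,\pm6),\ (5,\pm15),\ (20,\pm90),\ (24,\pm118),\ (2660,\pm137190).
\]

\section{Appendix}

We give the data behind Table~\ref{tab} and Lemma~\ref{period}(c). All values are in $\F_3$.

\subsection{Power sums}
The division polynomials of $C$ begin with $\psi_2=-y$, $\psi_3=-1$ and $\psi_4=y(Z+1)$. The usual recursion gives
\begin{gather*}
\psi_5=1-Z-Z^2,\qquad\psi_7=(Z-1)(Z^3+Z^2-Z+1),\\
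\psi_{13}=1-Z-Z^2+Z^3-Z^4-Z^5-Z^6-Z^8-Z^9+Z^{10}+Z^{12}+Z^{13}+Z^{14}.
\end{gather*}
For $\psi=\psi_{|n_0|}$ we have $\sum_{m\ge1}s_mZ^m=-Z\psi'(Z)/\psi(Z)$. The sequence $s_1,s_2,\dots$ is zero for $n_0=1$. In the other cases it is as follows.
\begin{itemize}
\item For $n_0=-5$ it is $10112022$, repeated with period 8.
\item For $n_0=7$ it is $2022201122121\ 0200021100101$, repeated with period 26.
\item For $n_0=13$ its first 101 terms are
\begin{gather*}
1011200210\ \ 1120221011\ \ 0102001200\ \ 1011011021\ \ 2000200200\\
1000001001\ \ 2200112201\ \ 2222000000\ \ 1012100020\ \ 0112102111\ \ 1 .
\end{gather*}
\end{itemize}

\subsection{Verification of Table \ref{tab}}
Let $c_\eta$ be the residue of $yrR\,dy$ at $\eta$. We have $D_1=\Res_{y=0}y^{-3q}\,yrR\,dy$, and there is a similar formula for $D_2$. The residue theorem gives
\[
D_1(\kappa)=-\sum_\eta c_\eta\eta^{-3q},\qquad D_2(\kappa)=-\sum_\eta c_\eta(\eta^{-3q}+\eta^{-15q}).
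\]
This holds for $\kappa\ge2$, as the poles have order at most 4. It also holds for $\kappa=1$ if $r$ and $R$ have no common pole. Increasing $\kappa$ by 1 replaces $\eta^q$ by $\eta^{9q}$. The poles satisfy the following relations:
\[
\begin{array}{ll}
\eta^9=\eta\ \text{ for }r^{(7)},&\eta^9=-\eta\ \text{ for }r^{(13)},\\
\eta^{81}=\eta\ \text{ for }r^{(91)},&\eta^{81}=-\eta\ \text{ for }r^{(73)}\text{ and }\Y_{-5},\\
\eta^{729}=\eta\ \text{ for }\Y_7,\qquad&\eta^{729}=-\eta\ \text{ for }r^{(757)}\text{ and }\Y_{13}.
\end{array}
\]
So finitely many $\kappa$ suffice, and for these we use \eqref{di}. For $\kappa=1,2,3,4$, the indices $(q-1)/4$ and $(5q-1)/4$ are $(0,1)$, $(2,11)$, $(20,101)$ and $(182,911)$.

For $n_0=1$ we have $d_i=r_{3i}$, and the entries are immediate.

For $n_0=7$ the period in $\kappa$ is 3. We find $d_2=d_{20}=d_{182}=2$ and $d_{11}=d_{101}=d_{911}=1$.

For $n_0=-5$ the sequence $d_0,d_1,\dots$ is $10021220$ for $r^{(7)}$ and $11110212$ for $r^{(13)}$, each repeated with period 8. The two indices are $2\kappa-2$ and $2\kappa-1$ modulo 8. For $r^{(73)}$ we have $D_2(\kappa+2)=-D_2(\kappa)$ and $(d_0,d_1,d_2,d_{11})=(1,2,2,2)$.

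For $n_0=13$ we have the following.
\begin{itemize}
\item For $r^{(7)}$, the poles with $\eta^4=1$ have $R(\eta)=-\eta$ and contribute 1 to $D_2$. So $D_2(\kappa+3)=2-D_2(\kappa)$. Also $(d_0,d_1,d_2,d_{11},d_{20},d_{101})=(1,0,0,1,0,0)$.
\item For $r^{(13)}$, $D_2(\kappa+3)=-D_2(\kappa)$ when $\kappa\ge2$, and $(d_2,d_{11},d_{20},d_{101})=(1,0,2,0)$.
\item For $r^{(91)}$, $D_2(\kappa+6)=D_2(\kappa)$ when $\kappa\ge2$, and $(d_2,d_{11})=(2,0)$.
\item For $r^{(757)}$, $D_2(\kappa+3)=-D_2(\kappa)$, and $(d_0,d_1)=(1,2)$.
\end{itemize}

\subsection{Proof of Lemma \ref{period}(c)}
By \eqref{series}, the residue of $Z^{-m}yr^{(7)}X_{n_0}\,dy$ at 0 is $I(m)=\sum_{i\le m}(i-1)s_i$.

Let $n_0=7$. The roots of $\psi_7$ lie in $\F_{27}$. So $I(3^j)$ and $I(2\cdot3^j)$ have period 3 for $j\ge1$, by the first paragraph of the proof of Lemma~\ref{period}. For $j=1,2,3$ we find $I(3^j)=1,2,0$ and $I(2\cdot3^j)=0,2,1$. Hence $\Theta_7(j)=a+b$ for every $j$.

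Let $n_0=13$ and $a=0$. Then $\Theta_{13}(1)=b(I(3)+I(6))=0$. Put $U=1/Z$ and $J=1/(Z-1)$, and let the sums below run over the roots of $\psi_{13}$. For $3\mid m$ we have $I(m)=\sum(1-U^m)J^2$. Since $\psi_{13}(1+X)=-(1+X-X^2-X^3+X^4)+O(X^5)$, we have $\sum J^i=2,0,2,2,0$ for $i=1,2,3,4,6$. Cubing, and using $U^{729}=U$ and partial fractions, we get
\[
I(243)+I(486)=-\sum(U+U^2)J^6=-\sum(U+U^2-J+J^3+J^4-J^6)=0 .
\]
Therefore $\Theta_{13}(5)=0$, which completes the proof.

\end{document}
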